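\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{\sc Definition}[section]
\newtheorem{prop}[defn]{\sc Proposition}
\newtheorem{thm}[defn]{\sc Theorem}
\newtheorem{rem}[defn]{\it Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cN}{{\cal N}}
\newcommand{\KER}{K\!E\!R}
\newcommand{\MH}{M\!H}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\vskip10pt}
\newcommand{\step}[1]{\par\vskip6pt\noindent{\sc #1.} }

\begin{document}

\title{Topological terms of the weight filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Weber proved that the pure homology of a complete complex variety,
or dually the term $W_{k-1}H^k$ of the weight filtration, is preserved
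by homeomorphisms. We find all the terms with this property. For
complete varieties of dimension $n\geq2$ there is exactly one more,
namely $W_{2n-4}H^{2n-2}$. To describe it we introduce {\it Massey
homology}. For every other nontrivial term not even the dimension is
invariant. We also give the full answer for noncomplete varieties,
with and without compact supports.

\vskip6pt
\noindent{\sc Key words}: Weight filtration, topological invariance,
Massey products, dual complex.
\end{abstract}

\section{Introduction}

Deligne's weight filtration \cite{De} lives on the rational cohomology
of a complex variety, but it is defined by means of the algebraic
structure. We ask how much of it is determined by the topological
space alone. C.~McCrory \cite{MC} and F.~Guill\'en \cite{Gu} bounded
it by the Zeeman filtration. A.~Weber \cite{We} proved that for a
complete variety the term $W_{k-1}H^k(X)$ is a topological invariant.
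In the equidimensional case it is the kernel of the map to
intersection cohomology. M.~Hanamura and M.~Saito \cite{HS} extended
this description to noncomplete varieties with the help of a
compactification. Saito \cite{Sa3} showed that $W_0H^1$ is invariant
without completeness, and B.~Hepler \cite{He} studied the local
question for parameterized surfaces. J.~Steenbrink and J.~Stevens
\cite{SS} had shown earlier that the whole filtration is invariant
for curves and complete surfaces, but not for threefolds. For open
surfaces invariance fails by an example of Serre. We claim no novelty
for curves, for surfaces, or for the mere existence of a
three-dimensional counterexample. Our aim is to decide the question
for each term in each dimension.

Varieties may be reducible and need not be equidimensional. The
coefficients are rational unless we say otherwise. If $\dim X=n$, then
the weights of $H^k(X)$ and of $H^k_c(X)$ lie in the intervals
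$$[\max(0,2k-2n),\ \min(2k,2n)]\qquad\hbox{and}\qquad
[\max(0,2k-2n),\ k]$$
respectively. For complete varieties we use the second interval. We
call a term $W_w$ {\it nontrivial} if $w$ belongs to the interval and
is not its right end. We call it {\it invariant} in a class of
varieties if every homeomorphism between members of the class
preserves it.

\begin{thm}[Classification]\label{main}
Fix $n\geq1$ and consider only nontrivial terms.
\begin{description}
\item[\sc (a)] $W_wH^k$ is invariant for complete varieties of
dimension $n$ if and only if $w=k-1$ or $(k,w)=(2n-2,2n-4)$.
\item[\sc (b)] $W_wH^k$ is invariant for all varieties of dimension
$n$ if and only if $(k,w)=(1,0)$, or $k=2n-1$, or $k=2n-2$ and
$w\leq 2n-3$.
\item[\sc (c)] $W_wH^k_c$ is invariant for all varieties of dimension
$n$ if and only if $(k,w)=(1,0)$.
\end{description}
Whenever a term is not invariant, there are two homeomorphic varieties
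in the class for which it has different dimensions.
\end{thm}

The case $w=k-1$ of {\sc(a)} is Weber's theorem. The other invariant
terms also have explicit topological descriptions.

\begin{thm}\label{descr}
Let $X$ be any variety of dimension $n\geq1$, and let
$\rho:H^*_c(X)\to H^*(X)$ be the natural map.
\begin{description}
\item[\sc (d)] If $n\geq2$, then $W_{2n-4}H^{2n-2}(X)$ is the
annihilator of the Massey homology $\MH(X)\subset H_{2n-2}(X)$.
\item[\sc (e)] We have
\begin{align*}
W_{2n-2}H^{2n-1}(X)&=\KER^{2n-1}(X),\\
W_{2n-1}H^{2n-1}(X)&=\rho\,H_c^{2n-1}(X),\\
W_{2n-3}H^{2n-2}(X)&=\rho\,\KER_c^{2n-2}(X).
\end{align*}
\item[\sc (f)] $W_0H^1(X)=\KER^1(X)$ and
$W_0H^1_c(X)=\rho^{-1}\KER^1(X)$.
\end{description}
\end{thm}

The objects on the right are the following.
\begin{description}
\item[\rm --] $\KER^k(X)\subset H^k(X)$ and
$\KER^k_c(X)\subset H^k_c(X)$ are the kernels of the pull-back to a
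resolution of singularities. Both are preserved by homeomorphisms, for
arbitrary varieties. This is \cite[Theorem 1.7]{We} and its variant
with compact supports. The first formula of {\sc(f)} is due to Saito
\cite{Sa3} when $X$ is equidimensional.
\item[\rm --] $\MH(X)$ consists of the classes which, away from a
small set, are locally dual to sums of triple Massey products. It is
defined in \S\ref{def}.
\end{description}

The negative part of {\sc(a)} comes from threefolds.

\begin{thm}\label{three}
\begin{description}\item[]
\item[\sc (g)] There are three pairs of homeomorphic normal projective
threefolds, each threefold smooth outside one point, for which the
vectors
$$(\dim W_0H^2,\ \dim W_0H^3,\ \dim W_1H^3)$$
differ by $(2,1,1)$, by $(0,0,2)$ and by $(0,-1,5)$.
\end{description}
\end{thm}

These three vectors are linearly independent. As a result no further
invariant can be obtained by adding and subtracting dimensions.

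\begin{thm}\label{lin}
\begin{description}\item[]
\item[\sc (h)] A linear combination of the dimensions of the
nontrivial terms is a topological invariant of complete
$n$-dimensional varieties if and only if it involves only the terms
listed in {\sc(a)}. For $n\geq3$ there is a single pair of
homeomorphic irreducible projective varieties of dimension $n$ for
which all the other nontrivial terms have different dimensions.
\end{description}
\end{thm}

The corresponding problem for Hodge numbers of smooth projective
varieties was solved by D.~Kotschick and S.~Schreieder \cite{KS}. Like
them, we spread low-dimensional examples by taking products. Our
singular points are obtained by contracting normal crossing surfaces,
which is the method of J.~Koll\'ar \cite{Ko1,Ko2}. The homeomorphisms
come from Wall's classification of 6-manifolds, which was applied to
smooth complete intersections in \cite{LW}. The new ingredient is a
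line attached to each component of the surface. A surgery along these
lines replaces the contracted set by a set of the homotopy type of a
2-complex. After that a torus in the dual complex cannot be told from
an elliptic curve.

In the proof of {\sc(d)} we use mixed Hodge modules \cite[\S4]{Sa1}.
They induce Deligne's mixed Hodge structures by \cite{Sa2}. The
functors $W_w$ are exact. If $\pi:\wt X\to X$ is proper and is an
isomorphism over the complement of a closed subvariety $D$, and
$\wt D=\pi^{-1}D$, then there is a distinguished triangle of mixed
Hodge modules
\begin{equation}\label{tri}
\Q_X\longrightarrow R\pi_*\Q_{\wt X}\oplus\Q_D\longrightarrow
R\pi_*\Q_{\wt D}\stackrel{\partial}{\longrightarrow}\Q_X[1]\,.
\end{equation}

\section{Definition of Massey homology}\label{def}

Let $\dim X=n\geq2$ and let $\nu:\wh X\to X$ be the normalization.
Homeomorphisms, including local ones, lift to normalizations. See
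\cite[\S4]{GM1} or \cite[\S2]{Sa3} for the equidimensional case, and
\cite[\S3]{We} for the invariance of irreducible components.

Let $\Omega\subset\wh X$ be the open set of points at which $\wh X$ is
a topological manifold of dimension $2n$. It is oriented by the
fundamental class, and it meets each connected component of $\wh X$ in
a connected or empty set. For an open $U\subset\wh X$, restriction and
Poincar\'e duality give a map
$$P_U:H^{BM}_{2n-2}(U)\longrightarrow H^2(U\cap\Omega)\,.$$
The local homology $H_{2n-2}(\wh X,\wh X\sm y)$ is the direct limit of
the groups $H^{BM}_{2n-2}(U)$ over the neighbourhoods $U$ of $y$.

\begin{defn}\rm
Let $\wh M_y\subset H_{2n-2}(\wh X,\wh X\sm y)$ consist of the germs of
the classes $c\in H^{BM}_{2n-2}(U)$ for which $P_U(c)$ is a linear
combination of elements of Massey products
$\langle a_1,a_2,a_3\rangle$ with $a_i\in H^1(U\cap\Omega)$. For
$x\in X$ put
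$$M_x=\sum_{\nu(y)=x}\nu_*\wh M_y\subset H_{2n-2}(X,X\sm x)\,.$$
A class $c\in H_{2n-2}(X)$ belongs to the {\it Massey homology}
$\MH(X)$ if its germ $c_x$ lies in $M_x$ for all $x$ outside some
closed set of covering dimension smaller than $2n-4$.
\end{defn}

For $n=2$ the exceptional set must be empty. If $y$ lies on a
component of dimension less than $n$, then $\wh M_y$ is the whole
group. A change of orientation does not affect $\wh M_y$. Therefore
$\MH(X)$ is preserved by homeomorphisms.

\section{Proof of \sc(d)}

We begin with a normal surface germ $(S,y)$ with link $L$. The group
$H^1(L)=H^2(S,S\sm y)$ has a mixed Hodge structure. The cup product
vanishes on $H^1(L)$, as was observed by D.~Sullivan \cite{Su}. Thus
all triple Massey products of classes of degree one are defined and
have no indeterminacy.

\begin{prop}\label{link}
Under the pairing $H^2(L)\otimes H^1(L)\to\Q$, the annihilator of the
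triple Massey products is $W_0H^1(L)$.
\end{prop}

\pf Take a resolution whose exceptional curve $E=\bigcup E_i$ has
simple normal crossings. Let $\cN$ be a regular neighbourhood of $E$,
with boundary $L$. The intersection form on $H^2(\cN,L)$ is negative
definite, so $H^2(\cN,L)\to H^2(\cN)=\bigoplus H^2(E_i)$ is an
isomorphism. Hence so is $H^1(E)=H^1(\cN)\to H^1(L)$. Up to sign the
latter map is induced by $\partial$ in (\ref{tri}), so it preserves
weights. Therefore $W_0H^1(L)$ is the kernel of the surjection
$H^1(\cN)\to\bigoplus H^1(E_i)$.

We may compute with real differential forms. For closed 1-forms $a,b$
on $\cN$ write $a\wedge b=\theta_{ab}+d\eta_{ab}$, where $\theta_{ab}$
is closed and vanishes near $L$. The product $\langle a,b,c\rangle$ is
represented on $L$ by $\eta_{ab}\wedge c+a\wedge\eta_{bc}$. On $\cN$
the differential of this form is
$a\wedge\theta_{bc}-\theta_{ab}\wedge c$. For a fourth closed 1-form
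$e$, Stokes' formula gives
$$\int_L\langle a,b,c\rangle\wedge e=
\theta_{bc}\cdot\theta_{ae}-\theta_{ab}\cdot\theta_{ce}\,,$$
where the dot is the intersection form. If $e\in W_0$, then the
classes of $\theta_{ae}$ and $\theta_{ce}$ are zero, and so is the
integral. If $e\notin W_0$, choose $a$ with $\int_{E_i}a\wedge e\neq0$
for some $i$. Then
$\int_L\langle a,a,e\rangle\wedge e=\theta_{ae}\cdot\theta_{ae}<0$.\qed

Fix an algebraic Whitney stratification of $X$ with connected strata.

\begin{prop}\label{local}
If $x$ lies in a stratum of dimension at least $n-2$, then the
annihilator of $M_x$ is $W_{2n-4}H^{2n-2}(X,X\sm x)$.
\end{prop}

\pf Near $x$ choose an algebraic map $\varphi$ to $\C^{n-2}$ which
sends $x$ to $0$ and is a submersion on the stratum. The slice
$T=\varphi^{-1}(0)$ has dimension at most two at $x$. By Thom's
isotopy lemma the germ $(X,x)$ is homeomorphic over $\C^{n-2}$ to
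$(T,x)\times(\C^{n-2},0)$. The K\"unneth isomorphism
$$H^2(T,T\sm x)\simeq H^{2n-2}(X,X\sm x)$$
is the Gysin map defined by the pull-back of the generator of
$H^{2n-4}(\C^{n-2},\C^{n-2}\sm0)$. It is a morphism of mixed Hodge
structures of type $(n-2,n-2)$. So we have to show that the
annihilator of $M_x$ corresponds to $W_0H^2(T,T\sm x)$.

The product structure lifts to the normalizations. Let $y\in\wh T$ lie
over $x$. We claim that the annihilator of $\wh M_y$ is
$W_0H^2(\wh T,\wh T\sm y)$. If $\dim_y\wh T\leq1$, then $\wh T$ is
smooth at $y$ and both spaces are zero. Otherwise let $L$ be the link
of $(\wh T,y)$. We may assume that $H^1(L)\neq0$. Then the points of
$\{y\}\times\C^{n-2}$ have nonzero local homology in degree $2n-2$, so
they do not belong to $\Omega$. For the standard neighbourhoods $U$ of
$y$ we get $U\cap\Omega\simeq L\times\R^{2n-3}$. Up to sign $P_U$ is
the duality $H_1(L)\simeq H^2(L)$, and the claim follows from
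Proposition \ref{link}.

Thus the annihilator of $M_x$ is the preimage of $W_0$ under
$$\nu^*:H^2(T,T\sm x)\longrightarrow
\bigoplus_yH^2(\wh T,\wh T\sm y)\,.$$
It remains to see that the kernel of $\nu^*$ has weight zero. Let $D$
be the union of $x$ and the singular locus of $T$, and let
$\wh D=\nu^{-1}D$. Both have dimension at most one. Take the local
cohomology at $x$ of the triangle (\ref{tri}) for $\nu$. Every branch
of $D$ is covered by a branch of $\wh D$, so
$H^2(D,D\sm x)\to\bigoplus_yH^2(\wh D,\wh D\sm y)$ is injective. Hence
the kernel of $\nu^*$ is a quotient of
$\bigoplus_yH^1(\wh D,\wh D\sm y)$, which has weight zero.\qed

Next we show that the lowest weight is generated at general points of
the strata of one dimension.

\begin{prop}\label{gen}
Let $0\leq j\leq n$. Let $\Sigma$ be a set consisting of one point
from each stratum of dimension $j$. Then the map
$$\bigoplus_{x\in\Sigma}W_{2j}H^{n+j}(X,X\sm x)\longrightarrow
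W_{2j}H^{n+j}(X)$$
is surjective.
\end{prop}

\pf Call a complex of mixed Hodge modules {\it effective} if every
simple constituent of its cohomology modules has weight at least the
dimension of its support. Effective complexes form a triangulated
subcategory. Let $f:Y\to X$ be proper. If $Y$ is smooth, then by the
Decomposition Theorem $Rf_*\Q_Y$ is a sum of shifted intersection
complexes of variations of Hodge structure. A general fibre of such a
variation is a summand of the cohomology of a fibre of $f$, so its
weight is nonnegative. Hence $Rf_*\Q_Y$ is effective. By (\ref{tri})
and induction on $\dim Y$ the same holds for singular $Y$. In
particular $\Q_X$ is effective.

The complex $\Q_X[n]$ has perverse cohomology only in degrees $\leq0$.
So it is an iterated extension of objects $I[i]$ with $i\geq0$, where
$I$ is the perverse intersection complex of a local system on a
stratum $S$, and $I$ is pure of weight $\omega\geq\dim S$. Let $i_x$
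be the inclusion of the point $x$. Consider the cohomological functors
$$F^q(A)=\bigoplus_{x\in\Sigma}W_{2j}H^q(i_x^!A)\,,\qquad
G^q(A)=W_{2j}H^q(X;A)\,.$$
We claim that $F^{j+1}(A)=0$ and that $F^j(A)\to G^j(A)$ is onto for
$A=\Q_X[n]$. By a diagram chase the conjunction of these two
properties is stable under extensions. So we may take $A=I[i]$.

The functors $i_x^!$ and $R\Gamma$ do not lower weights. Hence
$H^q(i_x^!A)$ and $H^q(X;A)$ have weights at least $\omega+i+q$. If
$i_x^!A\neq0$ with $x\in\Sigma$, then $x\in\overline S$ and
$\omega\geq\dim S\geq j$. This gives $F^{j+1}(A)=0$.

Suppose that $G^j(A)\neq0$. The weight estimate gives
$\dim S+i\leq j$. On the other hand $H^{j+i}(X;I)\neq0$ gives
$j+i\leq\dim S$. Thus $i=0$ and $\dim S=j$. Let $x$ be the point of
$\Sigma$ in $S$, and let $I^\vee$ be the Verdier dual of $I$. The map
$H^j(i_x^!I)\to H^j(X;I)$ is dual to
$$H^{-j}_c(X;I^\vee)=\Gamma_c(X;{\cal H}^{-j}I^\vee)\longrightarrow
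({\cal H}^{-j}I^\vee)_x\,.$$
This is injective, since ${\cal H}^{-j}I^\vee$ is the direct image of
a local system on the connected manifold $S$. So
$H^j(i_x^!I)\to H^j(X;I)$ is onto, and it stays onto after applying
$W_{2j}$.\qed

Now we prove {\sc(d)}. Suppose that $c\in H_{2n-2}(X)$ annihilates
$W_{2n-4}H^{2n-2}(X)$. Then every germ $c_x$ annihilates
$W_{2n-4}H^{2n-2}(X,X\sm x)$. By Proposition \ref{local} we have
$c_x\in M_x$ outside the strata of complex dimension at most $n-3$. So
$c\in\MH(X)$.

Conversely, let $c\in\MH(X)$. A set of covering dimension smaller than
$2n-4$ contains no stratum of complex dimension $n-2$. So each such
stratum has a point $x$ with $c_x\in M_x$. Take these points for
$\Sigma$. By Propositions \ref{local} and \ref{gen}, with $j=n-2$, the
class $c$ annihilates $W_{2n-4}H^{2n-2}(X)$.\qed

\section{Proof of {\sc(e)} and \sc(f)}

Let $\pi:\wt X\to X$ be a resolution. Choose $D$ in (\ref{tri}) so
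that $D$ and $\wt D$ have dimension at most $n-1$. Since $H^k(\wt X)$
has weights at least $k$, we have $W_{k-1}H^k(X)\subset\KER^k(X)$.

The group $H^{BM}_{2n-2}(D)$ has a basis formed by the
$(n-1)$-dimensional components of $D$, and $H_{2n-2}(D)$ is the
subspace spanned by the complete ones. The same holds for $\wt D$.
Hence $H^{2n-2}(\wt D)$ is pure of weight $2n-2$ and is a quotient of
$H^{2n-2}_c(\wt D)$. Moreover, in degrees $k\geq2n-2$ the pull-back
from $D$ to $\wt D$ is injective for both kinds of supports. In these
degrees therefore
$$\KER^k(X)=\partial H^{k-1}(\wt D)\,,\qquad
\KER^k_c(X)=\partial H_c^{k-1}(\wt D)\,.$$
In particular $\KER^{2n-1}(X)$ has weight $2n-2$, which is the first
formula of {\sc(e)}. We also see that $\KER^{2n-1}(X)$ lies in the
image of $\rho$.

For the second formula the inclusion $\supset$ is clear. The space
$W_{2n-1}H^{2n-1}(\wt X)$ is the image of the cohomology of a smooth
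compactification \cite[3.2.17]{De}. The boundary has no cohomology in
degree $2n-1$, so this space is the image of $H_c^{2n-1}(\wt X)$. By
(\ref{tri}) the map $H_c^{2n-1}(X)\to H_c^{2n-1}(\wt X)$ is onto.
Hence
$$W_{2n-1}H^{2n-1}(X)\subset\rho\,H^{2n-1}_c(X)+\KER^{2n-1}(X)
=\rho\,H^{2n-1}_c(X)\,.$$
The third formula follows from the second one applied to $\wt D$:
$$W_{2n-3}H^{2n-2}(X)=\partial\,W_{2n-3}H^{2n-3}(\wt D)
=\partial\rho\,H_c^{2n-3}(\wt D)=\rho\,\KER_c^{2n-2}(X)\,.$$

To prove {\sc(f)}, extend $X_0=\wt X$ to a smooth proper hypercovering
$X_\bullet$ of $X$. By the descent spectral sequence, $\KER^1(X)$ and
$\KER^1_c(X)$ are subquotients of $H^0(X_1)$ and $H^0_c(X_1)$. So they
have weight zero, and the first formula follows. Let $\overline X$ be
a smooth compactification of $\wt X$. The kernel of
$H^1_c(\wt X)\to H^1(\overline X)$ is a quotient of
$H^0(\overline X\sm\wt X)$, and $H^1(\overline X)\to H^1(\wt X)$ is
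injective. Thus the kernel of $H^1_c(X)\to H^1(\wt X)$ has weight
zero, while the target has positive weights. This is the second
formula.\qed

\section{Construction of threefolds}\label{con}

We start from the following data.
\begin{description}
\item[\rm --] A projective simple normal crossing surface
$E=E_1\cup\dots\cup E_s$, possibly disconnected, with a very ample
class $h$. We assume that each $E_i$ is simply connected, and that
each connected component of the dual complex $\Delta$ of $E$ is either
simply connected or homeomorphic to $S^1\times S^1$.
\item[\rm --] A disjoint union $C$ of smooth elliptic curves, possibly
empty.
\end{description}
Let $q(E,C)$ be the number of tori in $\Delta$ plus the number of
components of $C$. Let $\tau$ be the number of triple points of $E$.
On the smooth surface $\bigsqcup E_i$, let $K$ be the canonical class,
$c_2$ the Euler number, and $D$ the preimage of the double locus. Put
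$$v(E)=(s,\ \tau,\ c_2,\ K^2,\ KD,\ D^2,\ Kh,\ Dh,\ h^2)\,.$$
By a double curve we mean a connected component $\Gamma$ of some
$E_i\cap E_j$ with $i\ne j$.

\begin{prop}\label{machine}
If $v(E)=v(E')$ and $q(E,C)=q(E',C')$, then there are homeomorphic
normal projective threefolds $X$ and $X'$, each smooth outside one
point, such that
\begin{gather*}
\dim W_0H^2(X)=b_1(\Delta)\,,\qquad \dim W_0H^3(X)=b_2(\Delta)\,,\\
\dim W_1H^3(X)=b_2(\Delta)+\sum_\Gamma b_1(\Gamma)\,,
\end{gather*}
and likewise for $X'$.
\end{prop}

In this section we construct $X$. The homeomorphism is found in
\S\ref{hom}.

\step{The set to be contracted}
Embed $E\sqcup C$ in $\PP^{N-3}\subset\PP^N$, with $N$ large and odd,
so that the hyperplane class $h$ restricts to the given class on $E$.
Take a plane $\Pi$ disjoint from $\PP^{N-3}$ and a line
$\ell\subset\Pi$. Join a smooth point of each connected component of
$E\sqcup C$ to a point of $\ell$ by a line. For each $i$ join a smooth
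point of $E$ lying on $E_i$ to a point of $\Pi\sm\ell$ by a line
$R_i$. We take all these points distinct, so the joining lines are
pairwise disjoint. Let $Z$ be the reduced union of $E$, $C$, $\ell$
and the joining lines. It is connected. Its Zariski tangent spaces
have dimension at most 3, and the set where they have dimension $i$
has dimension at most $4-i$.

\step{The ambient manifold}
Let $f_1,\dots,f_r$ be forms of an even degree $d$ which generate the
ideal sheaf of $Z$. Repeating a form if necessary, we assume that $r$
is odd. For a large even $m$ choose a surjection
$\gamma:\cO(-1)^m\to\cO(d)^r$ on $\PP^N$. Let $P$ be the bundle of
lines in the vector bundle
$${\cal F}=\ker\big((f,\gamma):\cO\oplus\cO(-1)^m\longrightarrow
\cO(d)^r\big)\,.$$
We use the same numbers $N,d,r,m$ for $(E,C)$ and for $(E',C')$.

The bundle of lines in $\cO\oplus\cO(-1)^m$ maps onto the projective
cone over the Segre variety $\PP^N\times\PP^{m-1}$. The
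scheme-theoretic preimage of the vertex is the section given by the
summand $\cO$, and elsewhere the map is an isomorphism. This section
meets $P$ in the scheme $\{f=0\}=Z$. So we obtain a map $\phi$ from
$P$ to a projective space, which contracts $Z$ to the vertex and
embeds $P\sm Z$. Let $\zeta=\phi^*\cO(1)$. It is dual to the
tautological bundle, and it is trivial on $Z$. The manifold $P$ is
simply connected, $H^2(P;\Z)=\Z\zeta\oplus\Z h$, and
$$c_1(P)=(m+1-r)\zeta-\kappa h\,,\qquad \kappa=m+rd-N-1\,.$$
Both coefficients are even. Let $\Lambda$ be the space of sections of
$\cO(2\zeta)$ given by the quadrics through the vertex. It generates
$I_Z(2\zeta)$ and it embeds $P\sm Z$.

\step{Cutting down}
We use the dimension count of \cite{AK}. Suppose that $V\subset P$ is
smooth and contains $Z$. For $z\in Z$ the differentials $d\sigma(z)$,
$\sigma\in\Lambda$, fill the annihilator of $T_zZ$ in $T^*_zV$. So
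$d\sigma(z)=0$ imposes $\dim V-\dim T_zZ$ conditions. If $\dim V\geq5$,
a general $\sigma$ therefore cuts out a hypersurface which is smooth
along $Z$. It is smooth elsewhere by Bertini's theorem. In this way we
reach a smooth fourfold $V\supset Z$.

Let $Y_0\subset V$ be cut out by one more general $\sigma$. By the
same count it is smooth along $C$, along all the lines, and at the
triple points. Its singular points are of two kinds.
\begin{description}
\item[\rm 1.] At a smooth point of $Z$ on $E$ we have $I_Z=(x,y)$ and
$\sigma=ax+by$. Here $(a,b)|_E$ is a general section of the globally
generated conormal bundle, so its zeros are nondegenerate. At a zero
the functions $x,y,a,b$ are coordinates on $V$, and $Y_0$ has a node.
\item[\rm 2.] At a point of a double curve $\Gamma\subset E_i\cap E_j$,
other than a triple point, we have $I_Z=(z,xy)$ and $\sigma=az+bxy$.
Here $a\,dz$ is a general section of the globally generated line
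bundle $(TE_i+TE_j)^\perp\subset T^*V|_\Gamma$. Its zeros are simple
and $b$ does not vanish at them. At a zero the functions $a,z,bx,y$
are coordinates on $V$, and $Y_0$ has a node.
\end{description}
Let $\mu_1$ and $\mu_2$ be the numbers of nodes of the two kinds. The
number of nodes on $\Gamma$ is the degree of the line bundle above,
which is
\begin{equation}\label{nodes}
\kappa\,h\Gamma+\chi(\Gamma)+(\Gamma^2)_{E_i}+(\Gamma^2)_{E_j}\,.
\end{equation}
We take $m$ so large that every double curve contains a node.

Blow up $E_1$ in $Y_0$, then the strict transform of $E_2$, and so on,
as in \cite{Ko2}. This gives a projective small resolution
$Y\to Y_0$. Let $\wt Z$ and $\wt E=\bigcup\wt E_i$ be the preimages of
$Z$ and $E$. The local equations show that $\wt E$ is a simple normal
crossing divisor with the same dual complex and the same double curves
as $E$. At each node exactly one component of $E$ is blown up. The
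exceptional curve over a node of the first kind meets no double curve.
The one over a node on $\Gamma$ meets $\Gamma$ transversally in one
point and meets no other double curve. The class $c_1(Y)$ is the
pull-back of $c_1(P)-2(\dim P-3)\zeta$, so $Y$ is spin.

\step{The threefold}
Let $X$ be the normalization of $\phi(Y_0)$. The map $Y\to X$
contracts $\wt Z$ to a point and is an isomorphism elsewhere. So $X$
is the one-point compactification of $U=Y\sm\wt Z$.

A smooth connected quasi-projective variety of dimension $e$ and its
general hyperplane section form an $(e-1)$-connected pair
\cite[II.1.2]{GM2}. Also, $Z$ has real codimension at least 4 in $P$.
Hence $U\to P$ is 3-connected. In particular $X$ is irreducible and
\begin{equation}\label{lef}
\pi_1(U)=1\,,\qquad H_2(U;\Z)\simeq\Z^2\,,\qquad
H^2(U;\Z)=\Z\zeta\oplus\Z h\,.
\end{equation}

For $k\geq2$ the sequence
$H^{k-1}(Y)\to H^{k-1}(\wt Z)\to H^k(X)\to H^k(Y)$ is exact. The
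connected components of $\wt E$ and the remaining smooth curves of
$\wt Z$ are joined in a tree. Therefore
$$W_wH^k(X)\simeq W_wH^{k-1}(\wt Z)\simeq W_wH^{k-1}(\wt E)
\qquad\hbox{for }w\leq k-2\,.$$
Since $H^1(\wt E_i)=0$, the weight spectral sequence of $\wt E$ gives
$W_0H^p(\wt E)=H^p(\Delta)$ and
$Gr^W_1H^2(\wt E)=\bigoplus H^1(\Gamma)$. These are the formulas of
Proposition \ref{machine}.

\begin{prop}\label{num}
The following numbers depend only on $v(E)$ and on $N,d,r,m$: the
Euler numbers of $Y$ and $\wt E$, the triple products of the classes
$\zeta$, $h$, $[\wt E]$ on $Y$, and the products of these classes with
$p_1(Y)$.
\end{prop}

\pf Counting the nodes of $D$ and using adjunction we get
$$\sum_\Gamma\big((\Gamma^2)_{E_i}+(\Gamma^2)_{E_j}\big)=D^2-6\tau\,,
\qquad 2\sum_\Gamma\chi(\Gamma)=6\tau-KD-D^2\,.$$
So (\ref{nodes}) gives $2\mu_2=(\kappa h-K+D)D-6\tau$. The total Chern
class of $TV|_E$ is
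$$(1+h)^{N+1}(1-h)^m(1+dh)^{-r}=1-\kappa h+\lambda h^2\,,$$
where $\lambda$ depends only on $N,d,r,m$. The section $d\sigma$ of
the conormal bundle of $E_i$ in $V$ vanishes exactly at the nodes
lying on $E_i$, and its zeros are nondegenerate. Hence
$$\mu_1+2\mu_2=\lambda h^2-\kappa Kh+K^2-c_2\,.$$
This determines $\mu_1$ and $\mu_2$, and with them
$\chi(\wt E)=c_2-\sum\chi(\Gamma)+\tau+\mu_1+\mu_2$.

The class $\zeta$ vanishes on $\wt E$. By adjunction the normal bundle
of $\wt E_i$ is the pull-back of $K-\kappa h$ plus all the exceptional
curves in $\wt E_i$. Adding the double curves, we see that $[\wt E]$
restricts to the pull-back of $\xi=K+D-\kappa h$ plus the exceptional
curves of the first kind. Therefore
\begin{gather*}
h^2[\wt E]=h^2\,,\qquad h[\wt E]^2=h\xi\,,\qquad
[\wt E]^3=\xi^2-\mu_1\,,\\
p_1(Y)[\wt E]=K^2-2c_2+(K-\kappa h)^2-4(\mu_1+\mu_2)\,,
\end{gather*}
with the right-hand sides computed on $\bigsqcup E_i$.

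Let $Y_1\subset V$ be a smooth member of $|2\zeta|$. It is a complete
intersection in $P$, and the Chern classes of $\cal F$ depend only on
$N,d,r,m$. So the same is true for the characteristic numbers of
$(Y_1,\zeta,h)$. General members of $|\zeta|$ and $|h|$ miss the
nodes. Hence the triple products of $\zeta$ and $h$, and their
products with $p_1$, are the same on $Y$ and on $Y_1$. Finally
$\chi(Y)=\chi(Y_1)+2(\mu_1+\mu_2)$, since at each node a vanishing
3-sphere is replaced by a 2-sphere.\qed

\section{Proof of \sc(g)}\label{hom}

We first finish the proof of Proposition \ref{machine}. It is enough
to show that $U$ and $U'$ are homeomorphic.

\step{Surgery}
The sphere $R_i\subset Y$ meets the rest of $\wt Z$ in one point,
where it is transversal to $\wt E_i$. Its real normal bundle is
trivial because $Y$ is spin. Choose small disjoint tubular
neighbourhoods $S^2\times D^4$ of the spheres $R_i$, in which $\wt Z$
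is $(S^2\times0)\cup(\infty\times D^4)$. Let $Y^-$ be the complement of
their interiors. Glue a copy of $D^3\times S^3$ to each boundary
component of $Y^-$. We obtain a closed oriented 6-manifold $M$. Put
$$Q=\wt Z\cap Y^-\subset M\,.$$
Thus $Q$ is $\wt Z$ with the lines $R_i$ deleted and with an open ball
removed from each $\wt E_i$. Both
$$(S^2\times D^4)\sm\wt Z=(S^2\sm\infty)\times(D^4\sm0)
\quad\hbox{and}\quad
(D^3\times S^3)\sm Q=(D^3\sm\infty)\times S^3$$
are half-open collars on their common boundary
$(S^2\sm\infty)\times S^3$. Therefore $U$ is homeomorphic to $M\sm Q$,
and both retract by deformation onto $Y^-\sm Q$.

\begin{prop}\label{bouquet}
$Q$ is homotopy equivalent to a bouquet $B$ of $q=q(E,C)$ tori
$S^1\times S^1$ and $\chi(\wt E)-s+q+1$ spheres $S^2$. One of the
spheres can be taken to be $\ell$.
\end{prop}

\pf Let $A$ be a connected component of $\wt E\cap Y^-$, and let
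$\Delta_A$ be the corresponding component of $\Delta$. The space $A$
is a union of punctured simply connected 4-manifolds. Their integral
homology is free and lies in degrees 0 and 2. By van Kampen's theorem
$\pi=\pi_1(A)$ equals $\pi_1(\Delta_A)$, so it is trivial or $\Z^2$.

The universal cover $A^u$ is a union of copies of these 4-manifolds,
and its dual complex is the universal cover $\Delta_A^u$. Consider its
Mayer--Vietoris spectral sequence ${\cal E}^1_{ij}$ in integral
homology, where $i$ is the dimension of a cell of $\Delta^u_A$. All
the terms are finitely generated free $\Z[\pi]$-modules. The bottom
row is the chain complex of $\Delta_A^u$. The only other terms are
${\cal E}^1_{1,1}$ and ${\cal E}^1_{1,2}$, which come from the double
curves, and ${\cal E}^1_{0,2}$.

For each double curve choose an exceptional curve over one of its
nodes. Intersection with the lifts of these exceptional curves, inside
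the components which contain them, is up to signs a left inverse of
$d^1:{\cal E}^1_{1,2}\to{\cal E}^1_{0,2}$. So this differential is
split injective. It follows that $A^u$ has no homology above degree
two. The module $H_2(A^u;\Z)=\pi_2(A)$ is filtered with quotients
${\rm coker}\,d^1$, ${\cal E}^1_{1,1}$ and $H_2(\Delta_A^u;\Z)$. The
last one is zero if $\Delta_A$ is a torus, and it is free abelian if
$\pi=1$. So $\pi_2(A)$ is projective.

Finitely generated projective modules over Laurent polynomial rings
over $\Z$ are free \cite{Sw}. Take a basis of $\pi_2(A)$ and, if
$\pi=\Z^2$, also a map of a torus inducing an isomorphism on $\pi_1$.
We get a map from a bouquet to $A$ which is an isomorphism on $\pi_1$
and on the homology of the universal covers. It is a homotopy
equivalence.

The space $Q$ consists of the spaces $A$, the elliptic curves and some
lines, joined in a tree. The number of spheres is found from
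$\chi(Q)=\chi(\wt E)-s+2$.\qed

\step{The complement of $Q$}
Locally $Q$ is a union of coordinate subspaces or a half-space. We fix
a smooth triangulation of $M$ in which $Q$ is a subcomplex, and a
regular neighbourhood $\cN$ of $Q$. The complex curves (double curves,
lines and $C$) and the boundary 3-spheres of $Q$ have codimension at
least three in $M$. The rest of $Q$ is a submanifold of codimension
two, with one connected component for each $E_i$. So $\cN\sm Q$ is
connected, the map $\pi_1(\cN\sm Q)\to\pi_1(\cN)$ is onto, and its
kernel is normally generated by one meridian of each $\wt E_i$. But a
meridian can be slid off through the puncture. Hence this map is an
isomorphism.

The group $\pi_1(B)$ is a free product of copies of $\Z^2$, so its
Whitehead group vanishes \cite{BHS,St}. Thus Proposition \ref{app} of
the Appendix applies. It says that $U$ is homeomorphic to the
complement of any PL embedding of $B$ which is homotopic to
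$B\simeq Q\subset M$. It also says that $M\sm Q\to M$ is 3-connected.

\step{The manifold $M$}
By (\ref{lef}) the manifold $M$ is simply connected and
$H_2(M;\Z)\simeq\Z^2$. By duality all its homology is torsion free. It
is spin, because $w_2$ vanishes on $Y^-\sm Q$.

The classes $\zeta$ and $h-[\wt E]$ vanish on every $R_i$. So they
extend over the trace of the surgery and define classes
$\alpha,\beta\in H^2(M;\Z)$. On $Y^-\sm Q$ these restrict to $\zeta$
and $h$, so they form a basis. By bordism invariance the cubic form
and the linear form $p_1$ of $M$ in this basis are those of $Y$ on
$\zeta$ and $h-[\wt E]$. Moreover $6-b_3(M)=\chi(M)=\chi(Y)-2s$. By
Proposition \ref{num} all these invariants agree for $M$ and $M'$. We
apply the following theorem.

\begin{thm}[Wall \cite{Wa2}, see also \cite{Ju}]
Let $M$ and $M'$ be closed, oriented, simply connected, smooth spin
6-manifolds with torsion free homology and with the same $b_3$. Then
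every isomorphism $H^2(M';\Z)\to H^2(M;\Z)$ which preserves the cubic
form and the linear form $p_1$ is induced by an orientation preserving
diffeomorphism.
\end{thm}

(In Wall's proof the manifold is built from a framed link which is
determined by the invariants written in a given basis. This is why a
prescribed isomorphism is realized.) We obtain a diffeomorphism, and
hence a PL homeomorphism, $\Phi:M\to M'$ with $\Phi^*\alpha'=\alpha$
and $\Phi^*\beta'=\beta$.

\step{The homeomorphism}
By Propositions \ref{num} and \ref{bouquet} the same bouquet $B$
serves for $Q$ and $Q'$. Let $\psi:B\to Q$ be a homotopy equivalence
which maps the first sphere onto $\ell$ with degree one. We have
$\alpha|_Q=0$. Since $\ell$ does not meet $\wt E$, we also have
$\beta[\ell]=1$. Change $\psi$ on each of the other 2-cells by a
multiple of $[\ell]\in\pi_2(Q)$, so that $\psi^*\beta$ vanishes on
that cell. This amounts to composing $\psi$ with a self-equivalence of
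$B$. Do the same for $\psi':B\to Q'$.

Now $\Phi\psi$ and $\psi'$ induce the same map on $H^2(M';\Z)$. Maps
from a 2-complex to the simply connected space $M'$ are classified by
$H^2(B;\pi_2M')$, so $\Phi\psi$ and $\psi'$ are homotopic. If
$e:B\to M$ is a PL embedding homotopic to $\psi$, we get
homeomorphisms
$$U\simeq M\sm e(B)\simeq M'\sm\Phi e(B)\simeq U'\,.$$
This proves Proposition \ref{machine}.

\step{The first pair}
By \cite[Theorem 1]{Ko2} every finite simplicial complex of dimension
two is the dual complex of a projective simple normal crossing surface
with rational strata. Let $E^0$ be such a surface for a triangulated
torus. A connected double cover of the torus defines an \'etale double
cover $E\to E^0$. Let $C$ be one elliptic curve. Put
$E'=E^0\sqcup E^0$ and $C'=\emptyset$. Polarize $E$ and $E'$ by the
pull-backs of one sufficiently ample class on $E^0$. Then
$v(E)=2v(E^0)=v(E')$, and $q=2$ on both sides. The dual complexes are
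one torus and two tori, and all double curves are rational.
Proposition \ref{machine} gives the difference $(2,1,1)$.

\step{The other two pairs}
For $j=1,2,3$ let $E^{j,a}$ be the union of $j$ general surfaces of
degree $a$ in $\PP^3$. Its components and its dual complex are simply
connected. We have
\begin{gather*}
h^2=ja\,,\qquad K=(a-4)h\,,\qquad D=(j-1)a\,h\,,\\
c_2=j(a^3-4a^2+6a)\,,\qquad \tau=\tbinom j3a^3\,.
\end{gather*}
So every entry of $v(E^{j,a})$ except $s=j$ is a polynomial in $a$ of
degree at most three without constant term. On the other hand
$$b_2(\Delta)=\tbinom j3(a^3-1)\,,\qquad
\sum_\Gamma b_1(\Gamma)=2\tbinom j2(a^3-2a^2+1)\,.$$
Every polynomial $p$ of degree at most three satisfies
\begin{equation}\label{diff}
\big(4p(3)+4p(1)\big)-\big(p(4)+6p(2)\big)=p(0)\,.
\end{equation}
Writing disjoint unions additively, put $F_j=E^{j,4}+6E^{j,2}$ and
$F_j'=4E^{j,3}+4E^{j,1}$. For $j=2,3$ take
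$$E=F_j+jF_1'\,,\qquad E'=F_j'+jF_1\,,\qquad C=C'=\emptyset\,.$$
Both surfaces have $15j$ irreducible components. The remaining entries
of $v$ agree by (\ref{diff}), and $q=0$ on both sides. By (\ref{diff})
again, passing from $E$ to $E'$ changes $b_2(\Delta)$ by $-\binom j3$
and $\sum b_1(\Gamma)$ by $2\binom j2$. Proposition \ref{machine}
gives the differences $(0,0,2)$ and $(0,-1,5)$.\qed

\section{Proof of {\sc(a)} and \sc(h)}

The terms listed in {\sc(a)} are invariant by \cite{We} and by
{\sc(d)}. The other nontrivial terms are those with
\begin{equation}\label{bad}
\max(0,2k-2n)\leq w\leq k-2\,,\qquad k\leq2n-3\,.
\end{equation}
They exist only for $n\geq3$. The polynomial
$P_X=\sum\dim Gr^W_wH^k(X)\,t^ku^w$ is multiplicative. For a pair of
varieties put
$$\delta(X,X')=\frac{P_{X'}-P_X}{1-u}
=\sum_{k,w}\big(\dim W_wH^k(X')-\dim W_wH^k(X)\big)\,t^ku^w\,.$$
Then $\delta(X\times T,X'\times T)=\delta(X,X')\,P_T$ for every
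variety $T$.

\begin{prop}\label{mono}
If $\max(0,2k-2m)\leq w\leq\min(2k,2m)$, then $t^ku^w$ is a product of
$m$ monomials from the list $1,\ t,\ tu,\ tu^2,\ t^2u^2$. If moreover
$w\leq k$, then $tu^2$ is not needed.
\end{prop}

\pf Let $i=\max(0,k-m)$. Take $i$ factors $t^2u^2$, then $k-2i$
factors of degree one in $t$ with total degree $w-2i$ in $u$, and
$m-k+i$ factors equal to 1.\qed

Consequently every monomial $t^ku^w$ satisfying (\ref{bad}) is one of
$t^2$, $t^3$, $t^3u$ multiplied by $n-3$ monomials from the list
$1,\ t,\ tu,\ t^2u^2$. For $k=2$ this is clear. For $k\geq3$ apply
Proposition \ref{mono}, with $m=n-3$, to $(k-3,w)$ if $w\leq k-3$ and
to $(k-3,w-1)$ if $w=k-2$.

Let $C_0$ be an irreducible projective curve of geometric genus one
with one node. Then $P_{C_0}=1+t+2tu+t^2u^2$. For the first pair of
{\sc(g)} we get
$$\delta(X\times C_0^{n-3},X'\times C_0^{n-3})
=(2t^2+t^3+t^3u)(1+t+2tu+t^2u^2)^{n-3}\,.$$
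Every monomial satisfying (\ref{bad}) occurs here with a positive
coefficient. This proves {\sc(a)} and the second sentence of {\sc(h)}.

The polynomials $\delta$ of the three pairs in {\sc(g)} span the same
space as $t^2$, $t^3$, $t^3u$. The polynomials $P$ of a line, a pair
of meeting lines, a nodal cubic and a smooth cubic span the same space
as $1,\ t,\ tu,\ t^2u^2$. Taking products, we see that every monomial
satisfying (\ref{bad}) is a linear combination of the polynomials
$\delta$ of homeomorphic pairs of projective varieties of dimension
$n$. An invariant combination of dimensions is a linear functional
which vanishes on all these polynomials. So its coefficients in the
range (\ref{bad}) are zero.\qed

\begin{rem}\rm
For $n>3$ the varieties $X\times C_0^{n-3}$ are not normal. Products
with $\PP^{n-3}$ show that $W_0H^2$, $W_0H^3$ and $W_1H^3$ are not
invariant for normal projective varieties of any dimension $n\geq3$.
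We do not claim the full classification within the class of normal
varieties of dimension $n>3$.
\end{rem}

\section{Proof of {\sc(b)} and \sc(c)}

The listed terms are invariant by Theorem \ref{descr}. For $n=1$ there
are no other nontrivial terms, so let $n\geq2$. We use the topological
form of Serre's example. Let $S=(\C^*)^2$ and let $S'$ be the product
of an elliptic curve and $\C$. Both are homeomorphic to
$S^1\times S^1\times\R^2$, and
$$\delta(S,S')=2tu+t^2u^2+t^2u^3\,.$$
Multiply this pair by $n-2$ curves, each equal to $C_0$ or $\C^*$. All
coefficients are nonnegative, so nothing cancels. By Proposition
\ref{mono} the monomials $t^2u^2$ and $t^2u^3$ give counterexamples
for all nontrivial terms with
$$k\leq2n-2\,,\qquad w\geq\max(2,2k-2n+2)\,.$$
The monomial $tu$ gives counterexamples for $w=1$ and
$1\leq k\leq n-1$. The remaining terms which are not listed in
{\sc(b)} have either $w=0$ and $2\leq k\leq n-1$, or
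$w\in\{2k-2n,\,2k-2n+1\}$ and $n\leq k\leq2n-3$. They satisfy
(\ref{bad}), so they are covered by {\sc(a)}. This proves {\sc(b)}.

Define $\delta_c$ like $\delta$, using compact supports. Then
$$\delta_c(S',S)=t^2+t^2u+2t^3u^2\,.$$
Multiply the pair by $C_0^{n-2}$. The monomials $t^2$ and $t^2u$ give
counterexamples for all nontrivial terms with $2\leq k\leq2n-2$. The
monomial $t^3u^2$ gives one for $(k,w)=(2n-1,2n-2)$. Only
$(k,w)=(1,0)$ is left, which proves {\sc(c)}.\qed

\section{Appendix}

We prove the statement about complements used in \S\ref{hom}. It is a
standard argument from the theory of thickenings, compare \cite{Wa1}.

\begin{prop}\label{app}
Let $Q$ be a compact connected subpolyhedron of a closed connected PL
6-manifold $M$, with regular neighbourhood $\cN$. Assume that
$\cN\sm Q$ is connected and that $\pi_1(\cN\sm Q)\to\pi_1(\cN)$ is an
isomorphism. Let $\psi:B\to Q$ be a homotopy equivalence, where $B$ is
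a finite 2-complex and the Whitehead group of $\pi_1(B)$ is zero. Then
the inclusion $M\sm Q\to M$ is 3-connected, and $M\sm Q$ is
homeomorphic to $M\sm e(B)$ for every PL embedding $e:B\to M$
homotopic to $\psi$.
\end{prop}

\pf Homotopic PL embeddings of a finite $p$-complex in a PL manifold
of dimension at least $2p+2$ are ambient isotopic \cite[\S4.1]{DV}. So
it is enough to treat one embedding. By general position we can take
$e$ with image in the interior of $\cN$ and homotopic to $\psi$ in
$\cN$. Let $\cN_B\subset{\rm int}\,\cN$ be a regular neighbourhood of
$e(B)$, and put $J=\cN\sm{\rm int}\,\cN_B$.

Since $e(B)$ has codimension four, the inclusions
$\partial\cN_B\subset\cN_B$ and $J\subset\cN$ induce isomorphisms on
$\pi_1$. So does $\partial\cN\subset\cN$, by assumption. Thus both
boundary components of $J$ have the same fundamental group $\pi$ as
$J$. By excision
$$H_*(J,\partial\cN_B;\Z[\pi])=H_*(\cN,\cN_B;\Z[\pi])=0\,,$$
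and by duality $H_*(J,\partial\cN;\Z[\pi])=0$. So $J$ is an
$h$-cobordism of dimension six. By the $s$-cobordism theorem \cite{RS}
it is a product. Hence we have homeomorphisms
$$M\sm Q\simeq M\sm\cN\simeq M\sm\cN_B\simeq M\sm e(B)\,.$$
The inclusions of $M\sm\cN$ in $M\sm Q$ and in $M\sm e(B)$ are
homotopy equivalences. The inclusion $M\sm e(B)\to M$ is 3-connected
by general position.\qed

\begin{thebibliography}{GM2}

\bibitem[AK]{AK} A.~Altman, S.~Kleiman, {\it Bertini theorems for
hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979),
775--790.

\bibitem[BHS]{BHS} H.~Bass, A.~Heller, R.~Swan, {\it The Whitehead
group of a polynomial extension}, Publ. Math. IHES 22 (1964), 61--79.

\bibitem[DV]{DV} R.~Daverman, G.~Venema, {\it Embeddings in
manifolds}, Grad. Stud. Math. 106, AMS, 2009.

\bibitem[De]{De} P.~Deligne, {\it Th\'eorie de Hodge II, III}, Publ.
Math. IHES 40 (1971), 5--57, and 44 (1974), 5--77.

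\bibitem[GM1]{GM1} M.~Goresky, R.~MacPherson, {\it Intersection
homology theory}, Topology 19 (1980), 135--162.

\bibitem[GM2]{GM2} M.~Goresky, R.~MacPherson, {\it Stratified Morse
theory}, Springer, 1988.

\bibitem[Gu]{Gu} F.~Guill\'en, {\it Une relation entre la filtration
par le poids de Deligne et la filtration de Zeeman}, Compositio Math.
61 (1987), 201--227.

\bibitem[HS]{HS} M.~Hanamura, M.~Saito, {\it Weight filtration on the
cohomology of algebraic varieties}, preprint, 2006.

\bibitem[He]{He} B.~Hepler, {\it The weight filtration on the constant
sheaf on a parameterized space}, arXiv:1811.04328.

\bibitem[Ju]{Ju} P.~Jupp, {\it Classification of certain 6-manifolds},
Proc. Cambridge Philos. Soc. 73 (1973), 293--300.

\bibitem[Ko1]{Ko1} J.~Koll\'ar, {\it Links of complex analytic
singularities}, arXiv:1209.1754.

\bibitem[Ko2]{Ko2} J.~Koll\'ar, {\it Simple normal crossing varieties
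with prescribed dual complex}, arXiv:1301.1089.

\bibitem[KS]{KS} D.~Kotschick, S.~Schreieder, {\it The Hodge ring of
K\"ahler manifolds}, Compositio Math. 149 (2013), 637--657.

\bibitem[LW]{LW} A.~Libgober, J.~Wood, {\it Differentiable structures
on complete intersections I}, Topology 21 (1982), 469--482.

\bibitem[MC]{MC} C.~McCrory, {\it On the topology of Deligne's weight
filtration}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 217--226.

\bibitem[RS]{RS} C.~Rourke, B.~Sanderson, {\it Introduction to
piecewise-linear topology}, Springer, 1972.

\bibitem[Sa1]{Sa1} M.~Saito, {\it Mixed Hodge modules}, Publ. RIMS 26
(1990), 221--333.

\bibitem[Sa2]{Sa2} M.~Saito, {\it Mixed Hodge complexes on algebraic
varieties}, Math. Ann. 316 (2000), 283--331.

\bibitem[Sa3]{Sa3} M.~Saito, {\it Weight zero part of the first
cohomology of complex algebraic varieties}, arXiv:1804.03632.

\bibitem[St]{St} J.~Stallings, {\it Whitehead torsion of free
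products}, Ann. of Math. 82 (1965), 354--363.

\bibitem[SS]{SS} J.~Steenbrink, J.~Stevens, {\it Topological
invariance of the weight filtration}, Indag. Math. 46 (1984), 63--76.

\bibitem[Su]{Su} D.~Sullivan, {\it On the intersection ring of compact
three manifolds}, Topology 14 (1975), 275--277.

\bibitem[Sw]{Sw} R.~Swan, {\it Projective modules over Laurent
polynomial rings}, Trans. AMS 237 (1978), 111--120.

\bibitem[Wa1]{Wa1} C.~T.~C.~Wall, {\it Classification problems in
differential topology IV. Thickenings}, Topology 5 (1966), 73--94.

\bibitem[Wa2]{Wa2} C.~T.~C.~Wall, {\it Classification problems in
differential topology V. On certain 6-manifolds}, Invent. Math. 1
(1966), 355--374.

\bibitem[We]{We} A.~Weber, {\it Pure homology of algebraic varieties},
Topology 43 (2004), 635--644, arXiv:math/0302340.

\end{thebibliography}

\end{document}
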